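\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On a stability criterion for multi-level monotone automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'acs and T\"orm\"a found a condition which describes the one-dimensional monotone cellular automata that are stable under noise, and left higher dimensions open. We prove that in every dimension their condition is decidable, implies stability, and is equivalent to stability under errors which come in bursts of power-law size. For single-site errors it is necessary whenever certain explicit polytopes are empty or full-dimensional. We also describe the automata that erase finite islands in linear time, and show that all others need at least quadratic time.
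\end{abstract}

\section*{Introduction}

Consider a cellular automaton $F$ on $\ZZ^d$ with the states $0<1<\dots<m$ and a non-decreasing local rule. It is an {\it eroder} if it erases every {\it island}, that is, every configuration with finitely many non-zero sites. It is a {\it stable eroder} if the zero configuration withstands rare random errors. For $m=1$ Toom \cite{Toom} proved that both properties amount to the emptiness of an intersection of convex hulls. For $d=1$ and any $m$, eroders were described by Galperin \cite{Galperin}. Stable eroders on the line were described by G\'acs and T\"orm\"a \cite{GT} through their {\it stability condition}.

We study arbitrary $d$ and $m$. The stability condition makes sense in any dimension, and two problems are left open in \cite{GT} for $d\ge2$: whether the property on which it rests ({\it shrinking}) is decidable, and how to describe stable eroders. We solve the first problem. As for the second, we prove that the condition is always sufficient, and that it is necessary and sufficient when errors may come in bursts with a suitable power law of sizes. For single-site errors we prove necessity only under a non-degeneracy assumption.

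Section~\ref{s1} recalls the known criteria, and Section~\ref{s2} states the questions. In Section~\ref{s3} we express shrinking through finitely many rational polytopes, which makes it decidable. In Section~\ref{s4} we pass from half-spaces to islands and describe the linear eroders. The stability criterion is proved in Section~\ref{s5}.

The viewpoint of Section~\ref{s4} is in the spirit of Grigoriev's proof of the univariate tropical dual Nullstellensatz \cite{Grigoriev}. There a solution of a shift-invariant min-plus system is compared with affine solutions by means of a convex polygon whose principal edges have prescribed directions. In several variables Minkowski sums of Newton polyhedra serve this purpose \cite{GP}, \cite{ABG}. A monotone automaton is a shift-invariant min-max system, and its affine solutions are moving half-spaces. We compare islands with them by means of a Minkowski sum of segments, whose directions are given by the cycles of a mean payoff game (Lemma~\ref{zonotope}).

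Vector sums already occur in Toom's construction of surviving islands for $m=1$. Steering a vector payoff by half-space strategies goes back to Blackwell \cite{Blackwell}; for games on graphs see \cite{JLS}. Non-linear eroders with $d=m=2$ were discovered in \cite{MT}, and partial criteria for that case are in \cite{SRT}. Our multi-scale argument belongs to the tradition of G\'acs and of Bramson and Gray (see \cite{Gacs}, \cite{BG}). The idea that noise repairs the upper levels inside a lower one is taken from \cite{GT}.

\section{Eroders and stable eroders}\label{s1}

We write $|\cdot|$ for the maximum norm, $B(y,\rho)$ for the closed cube with center $y$ and radius $\rho$, and $B(\rho):=B(0,\rho)$. A statement about a configuration on a subset of $\RR^d$ refers to the integer points of the subset.

The map $F$ acts on configurations $s:\ZZ^d\to\{0,\dots,m\}$ and commutes with shifts. The value $(Fs)(x)$ is a non-decreasing function of the values of $s$ on $B(x,r)$, where $r\ge1$ is an integer. A state $a$ is {\it quiescent} if the constant configuration $a$ is fixed. Then $F$ preserves both inequalities $s\ge a$ and $s\le a$. As in \cite{GT}, we assume that $0$ and $m$ are quiescent.

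Let $E(R)\le\infty$ be the time in which $F$ erases the configuration equal to $m$ on $B(R)$ and to $0$ elsewhere. So $F$ is an eroder iff $E(R)$ is always finite. The eroder is {\it linear} if $E(R)=O(R)$.

For a random sequence of configurations $s_0=0,s_1,s_2,\dots$ call a site $(x,t)$ an {\it error} if $s_t(x)\ne(Fs_{t-1})(x)$. The sequence is an {\it $\epsilon$-perturbation} if any finite set $W$ of sites consists of errors with probability at most $\epsilon^{\#W}$. We call $F$ a {\it stable eroder} if $\Pr(s_t(x)\neq0)\to0$ as $\epsilon\to0$, uniformly in $x$, $t$ and the perturbation.

Let $a<b$ be quiescent. A finite set $V\subset\ZZ^d$ is {\it $a,b$-forcing at time $n$} if $(F^ns)(0)\le a$ whenever $s\le b$ everywhere and $s\le a$ on $V$. The automaton is {\it $a,b$-shrinking} if for some $n\ge1$ the convex hulls of all these sets have no common point. The {\it stability condition} requires quiescent states $0=a_0<\dots<a_k=m$ such that $F$ is $a_i,a_{i+1}$-shrinking for every $i<k$. It is equivalent to stability for $m=1$ \cite{Toom} and for $d=1$ \cite{GT}.

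\section{Questions on the stability condition}\label{s2}

The first two questions come from \cite{GT}. The first arises because the time $n$ in the definition of shrinking is not bounded in advance.

\medskip
{\bf Question 1}. Is $a,b$-shrinking decidable for $d\ge2$?

\medskip
{\bf Question 2}. Does the stability condition describe stable eroders for $d\ge2$?

\medskip
Since all eroders are linear when $m=1$ or $d=1$, but not in general \cite{MT}, one is also led to the following.

\medskip
{\bf Question 3}. Which automata are linear eroders?

\medskip
We treat Question 2 for correlated errors as well. A {\it burst} with center $z\in\ZZ^{d+1}$ and integer {\it size} $\rho\ge1$ is the space-time cube $\{y\in\ZZ^{d+1}:|y-z|<\rho\}$. Its {\it weight} is $\epsilon\rho^{-\alpha-1}$, where $0<\epsilon<1$. The weight of a finite set of bursts is the product of their weights.

In an {\it $(\epsilon,\alpha)$-perturbation} the errors are covered by a random family of bursts, which are said to {\it occur}. We require that any finite set of bursts occurs with probability at most its weight. Using these perturbations in the definition of a stable eroder, we get the notion of an {\it $\alpha$-stable} eroder.

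An $\epsilon$-perturbation is the special case in which only bursts of size $1$ occur. The notion is of interest for $\alpha>d+1$, since otherwise independent bursts can cover all of space-time.

\section{Convex-geometric rephrasing of shrinking}\label{s3}

Fix quiescent states $a<b$ and call $a+1,\dots,b$ the {\it levels}. Consider sets $A$ of pairs $(l,u)$, where $l$ is a level and $u\in\ZZ^d$, $|u|\le r$. Such a set is a {\it term} of the level $q$ if the conditions $s\ge a$ and $s(-u)\ge l$ for all $(l,u)\in A$ imply $(Fs)(0)\ge q$. Every level has a term because $b$ is quiescent. Terms are non-empty because $a$ is quiescent.

A strategy $\sigma$ selects a term for each level. Its graph $\Gamma_\sigma$ has an arc $q\to l$ labelled $u$ for every $(l,u)\in\sigma(q)$. A counter-strategy $\tau$ selects a pair in each term. Its graph $\Gamma_\tau$ has an arc $q\to l$ labelled $u$ whenever $(l,u)=\tau(A)$ for a term $A$ of $q$. The {\it displacement} of a walk is the sum of its labels. The {\it velocity} of a cycle is its displacement divided by its length. We use two observations.

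\medskip
(W1) {\it Let $s\ge a$. If $s(x-u)\ge b$ for the displacement $u$ of every walk of length $n$ from $q$ in $\Gamma_\sigma$, then $(F^ns)(x)\ge q$.}

\smallskip
(W2) {\it If $(Fs)(x)\ge q$ and $s\le b$ on $B(x,r)$, then every $\Gamma_\tau$ has an arc $q\to l$ with a label $u$ such that $s(x-u)\ge l$. Hence, if $s\le b$ and $(F^ns)(x)\ge q$, then some walk of length $n$ from $q$ in $\Gamma_\tau$ has a displacement $u$ with $s(x-u)>a$.}

\medskip
The first follows from the definition of a term by induction along the walks. For the second, apply $\tau$ to the term formed by the pairs $(s(x-u),u)$ with $|u|\le r$ and $s(x-u)>a$.

A walk of length $n$ from $q$ splits into simple cycles reachable from $q$ and fewer than $m$ further arcs. So for any $v\in B(r)$ its displacement has the form
\begin{equation}\label{split}
u=nv+\sum_w n_w(w-v)+e,\qquad n_w\ge0,\quad \sum_w n_w\le n,\quad |e|\le c:=2mr,
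\end{equation}
where $w$ runs over the velocities of the simple cycles reachable from $q$. In particular, $u$ lies within distance $c$ of $n$ times the convex hull of these velocities.

Denote this convex hull for the graph $\Gamma_\tau$ by $P_\tau^q$, and put
$$K^q=K^q_{a,b}:=\bigcap_\tau P^q_\tau,\qquad \chi_q(p):=\min_\tau\max_{w\in P^q_\tau}\langle p,w\rangle\quad(p\in\RR^d).$$
Then $K^q=\{v:\langle p,v\rangle\le\chi_q(p)\text{ for all }p\}$. If $K^q=\emptyset$, then by compactness there is $0<\delta\le1$ such that
\begin{equation}\label{delta}
\max_\tau\dist(v,P^q_\tau)\ge2\delta\quad\text{for all }v\in\RR^d.
\end{equation}

The theorem of Ehrenfeucht and Mycielski \cite{EM} states that in a finite mean payoff game both players have optimal positional strategies. Apply it to the game in which one player picks a term, and the other picks a pair $(l,u)$ in it and pays $\langle p,u\rangle$. We obtain:

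\medskip
(EM) {\it For all $p$ and $q$ there is $\sigma$ such that the velocity $w$ of every cycle of $\Gamma_\sigma$ reachable from $q$ satisfies $\langle p,w\rangle\ge\chi_q(p)$.}

\begin{lemma}\label{front}
Let $p\ne0$, and let $s$ equal $b$ on the half-space $\langle p,x\rangle\le0$ and $a$ elsewhere. Then $(F^ts)(x)\ge q$ if $\langle p,x\rangle\le t\chi_q(p)-c\|p\|_1$, and $(F^ts)(x)<q$ if $\langle p,x\rangle>t\chi_q(p)+c\|p\|_1$. If a level $q<b$ is not quiescent, then $K^q=K^{q+1}$.
\end{lemma}

{\bf Proof}. The first claim follows from (EM), (\ref{split}) and (W1). The second follows from (W2) and (\ref{split}) for a $\tau$ attaining $\chi_q(p)$. Together they give $\chi_q(p)\ge\chi_{q+1}(p)$. If this inequality is strict, then for large $t$ both $F^ts$ and $F^{t+1}s$ equal $q$ on a common wide slab, so $q$ is quiescent. \fin

\begin{proposition}\label{shrinking}
The automaton $F$ is $a,b$-shrinking iff $K^{a+1}_{a,b}=\emptyset$. Hence shrinking and the stability condition are decidable in every dimension.
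\end{proposition}

{\bf Proof}. Let $K^{a+1}=\emptyset$. Denote by $V_\tau$ the set of vectors opposite to the displacements of the walks of length $n$ from $a+1$ in $\Gamma_\tau$. It is forcing at time $n$ by (W2), and $-\conv V_\tau\subset nP_\tau^{a+1}+B(c)$. By (\ref{delta}) these hulls have no common point for $n>c/\delta$.

Conversely, let $v\in K^{a+1}$, and let $V$ be forcing at time $n$. For $p\neq0$ put $h:=\max_{y\in V}\langle p,-y\rangle$, and take $s$ from Lemma~\ref{front}. By induction on $j$ we have $(F^{jn}s)(x)\le a$ whenever $\langle p,x\rangle>jh$. The lemma gives $h\ge n\chi_{a+1}(p)\ge\langle p,nv\rangle$. As $p$ is arbitrary, $-nv\in\conv V$. Thus the hulls have a common point for every $n$.

Finally, the finitely many rational polytopes $P^{a+1}_\tau$ can be listed from the local rule, and their intersection is tested by linear programming. \fin

This answers Question 1. We call $F$ {\it non-degenerate} if for all quiescent $a<b$ the polytope $K^{a+1}_{a,b}$ is either empty or has an interior point.

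\section{From half-spaces to islands}\label{s4}

The next lemma provides a bounded set which moves with a velocity $v\in K^q$ almost as well as half-spaces do. During a time comparable to its diameter it loses only a layer of constant width.

\begin{lemma}\label{zonotope}
Let $v\in K^q_{a,b}$. Let $G\subset\RR^d$ be a finite set containing $w-v$ for the velocities $w$ of all simple cycles of all the graphs $\Gamma_\sigma$, and put $Z:=\sum_{g\in G}[0,g]$. Suppose that $s\ge a$ everywhere and $s\ge b$ on $y+nZ+B(\rho)$, where $y\in\RR^d$, $n\ge1$, $\rho\ge c$. Then $F^ns\ge q$ on $y+nv+nZ+B(\rho-c)$.
\end{lemma}

{\bf Proof}. Write an integer point of the latter set as
$$x=y+nv+\sum_g\lambda_gg+e_0,\qquad 0\le\lambda_g\le n,\quad |e_0|\le\rho-c.$$
Keeping $e_0$, choose such a representation with the largest $\sum\lambda_g$. Then no non-trivial non-negative combination of the vectors $g$ with $\lambda_g<n$ vanishes, since we could add a small multiple of it. So there is $p$ with $\langle p,g\rangle<0$ for all these $g$.

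Take $\sigma$ given by (EM) for this $p$. The velocity $w$ of a simple cycle of $\Gamma_\sigma$ reachable from $q$ satisfies $\langle p,w-v\rangle\ge0$, because $v\in K^q$. Therefore $\lambda_{w-v}=n$.

Now let $u$ be the displacement (\ref{split}) of a walk of length $n$ from $q$ in $\Gamma_\sigma$. Subtracting $u$ from $x$ lowers only coefficients equal to $n$, each by at most $n$. Hence $x-u\in y+nZ+B(\rho)$, and (W1) applies. \fin

\begin{corollary}\label{growth}
Let $v$ be an interior point of $K^q_{a,b}$. There are a polytope $D\supset B(1)$ and $\kappa>0$ with the following property for all large $n$ and $T:=\lceil\kappa n\rceil$. If $s\ge a$ everywhere and $s\ge b$ on $y+nD$, then $F^ns\ge q$ on $y+nv+(n+T)D+B(rT)$.
\end{corollary}

{\bf Proof}. Let $B(v,\mu)\subset K^q$ with $0<\mu\le1/2$. Choose one set $G$ which serves all vertices of this cube, and put $D:=Z+B(1)$. Apply Lemma~\ref{zonotope} with $\rho=n$ to each vertex. For $n\ge2c$ the union of the resulting sets is $y+nv+nZ+B(n+\mu n-c)$. It contains the required set if $\kappa$ is small and $n$ is large. \fin

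We can now answer Question 3.

\begin{theorem}\label{linear}
Consider the polytopes $K^b_{0,b}$ for all quiescent $b>0$.

i) If all of them are empty, then $E(R)=O(R)$.

ii) Otherwise $E(R)=\Omega(R^2)$.

iii) If one of them has an interior point, then $F$ is not an eroder.

\noindent In particular, being a linear eroder is decidable.
\end{theorem}

{\bf Proof}. i) Let an island $s\le b$ be supported in $B(R)$, where $b>0$ is quiescent. Let $b'$ be the preceding quiescent state and $q:=b'+1$. By Lemma~\ref{front}, $K^q_{0,b}=K^b_{0,b}=\emptyset$. If $(F^ts)(x)\ge q$, then by (W2) and (\ref{split}) the point $x/t$ lies within $(R+c)/t$ of every $P^q_\tau$. So $t\le(R+c)/(2\delta)$ by (\ref{delta}). Thus after $O(R)$ steps we have an island of radius $O(R)$ bounded by $b'$. Repeat this at most $m$ times.

ii) Let $v\in K^b_{0,b}$. Start with the state $b$ on $nZ+B((n+1)c)$, a set of radius $O(n)$. Apply Lemma~\ref{zonotope} $n$ times with $q=b$. At time $n^2$ the state is still at least $b$ on a cube of radius $c$.

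iii) By Corollary~\ref{growth} with $q=b$, for large $n$ the state $b$ on $nD$ reproduces itself every $n$ steps with the shift $nv$. \fin

\begin{remark}\rm
The exponent $2$ is sharp, as the following rule of the kind found in \cite{MT} shows. Let $d=m=2$. A $2$ becomes $1$ if its left neighbour is not $2$ and its upper neighbour is $0$. A $1$ becomes $0$ if its right neighbour is $0$. Nothing else changes.

The top non-zero row of the square $B(R)$ disappears within $2(2R+1)$ steps, so $E(R)\le2(2R+1)^2$. On the other hand, suppose that a row and all rows below it are full of $2$'s. Its leftmost site stays non-zero for $2R$ more steps, and meanwhile the lower rows do not change. So $E(R)\ge4R^2$.
\end{remark}

\section{Stability criterion in arbitrary dimension}\label{s5}

By {\it independent bursts} we mean the perturbation in which each burst occurs independently with probability equal to its weight and sets its sites to $m$. {\it Independent errors} are defined in the same way with bursts of size $1$ only.

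\begin{theorem}\label{main}
Let $d$ and $m$ be arbitrary.

i) If $F$ satisfies the stability condition and $\alpha>d+1$, then $\Pr(s_t(x)\ne0)\le C\epsilon$ for every $(\epsilon,\alpha)$-perturbation, where $C$ depends only on $F$ and $\alpha$. In particular, $F$ is a stable eroder.

ii) If the condition fails and $d+1<\alpha<d+2$, then under independent bursts $\Pr(s_t(x)\ne0)\to1$ as $t\to\infty$, for every $\epsilon$.

iii) If the condition fails and $F$ is non-degenerate, the same holds under independent errors.

\noindent Thus for $d+1<\alpha<d+2$ the stability condition is equivalent to $\alpha$-stability. For non-degenerate $F$ it is equivalent to stability.
\end{theorem}

{\bf Proof}. We begin with i). Fix the states $a_0<\dots<a_k$ from the condition. Let ${\cal P}_i$ be the family of polytopes $P_\tau^{a_i+1}$ for the pair $a_i<a_{i+1}$. By Proposition~\ref{shrinking} we can choose one $\delta$ which satisfies (\ref{delta}) for all these families. Put
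$$\Lambda:=5r(k+1),\qquad Q_n:=Q(n+1)^2,\qquad L_{n+1}:=Q_nL_n\quad(n\ge0),\qquad L_{-1}:=0,$$
where the integers $L_0$ and $Q$ are large enough in terms of $F$. Until the end of the proof of i), sites and cubes are taken in space-time.

An {\it $n$-witness} at a point $\xi\in L_n\ZZ^{d+1}$ is a set of bursts of one of two kinds:
\begin{itemize}
\item a single burst of size in $(L_{n-1},L_n]$ with center in $B(\xi,3\Lambda L_n)$;
\item for $n\ge1$, a union of $(n-1)$-witnesses at two points of $L_{n-1}\ZZ^{d+1}\cap B(\xi,2\Lambda L_n)$ which are more than $6\Lambda L_{n-1}$ apart.
\end{itemize}
By induction, all centers of an $n$-witness lie in $B(\xi,3\Lambda L_n)$. So the two parts of a witness of the second kind are disjoint.

For each site $y$ fix a nearest point $\xi_n(y)\in L_n\ZZ^{d+1}$. Call $y$ {\it $n$-bad} if an $n$-witness at $\xi_n(y)$ occurs, or if an occurring burst of size greater than $L_n$ meets $B(y,2\Lambda L_n)$. Otherwise $y$ is {\it $n$-good}. Note that $B(y,\Lambda L_0)$ contains no errors when $y$ is $0$-good.

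\begin{lemma}\label{sparse}
a) If $z$ is $(n+1)$-good, then the $n$-bad sites of $B(z,\Lambda L_{n+1})$ lie in one cube of radius $8\Lambda L_n$.

b) For a fixed $z$, with probability $1-O(\epsilon)$ there is no $n\ge0$ for which $B(z,\Lambda L_{n+1})$ contains an $n$-bad site.
\end{lemma}

{\bf Proof of Lemma~\ref{sparse}}. a) Let $y$ be such a site. An occurring burst of size greater than $L_n$ meeting $B(y,2\Lambda L_n)$ would make $z$ $(n+1)$-bad. It would do so directly if its size exceeds $L_{n+1}$, and as a witness of the first kind otherwise. Hence an $n$-witness occurs at $\xi_n(y)$, and this point lies in $B(\xi_{n+1}(z),2\Lambda L_{n+1})$. Since no witness of the second kind occurs at $\xi_{n+1}(z)$, any two such points $\xi_n(y)$ are at most $6\Lambda L_n$ apart.

b) Put $\gamma:=\alpha-d-1>0$, and let $\omega_n$ be the total weight of the $n$-witnesses at a point. With constants $C$ independent of $n$ and $\epsilon$ we have $\omega_0\le C\epsilon$ and
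$$\omega_{n+1}\le C\epsilon Q_n^{d+1}L_n^{-\gamma}+CQ_n^{2(d+1)}\omega_n^2.$$
Here $Q_n$ grows polynomially in $n$, while $L_n$ grows faster than any exponential. So the first summand is $O(\epsilon2^{-n})$, and $Q_n^{2(d+1)}2^{-n}$ is bounded. For small $\epsilon$, induction gives $\omega_n=O(\epsilon2^{-n})$.

The probability that $B(z,\Lambda L_{n+1})$ contains an $n$-bad site is at most $CQ_n^{d+1}(\omega_n+\epsilon L_n^{-\gamma})$. The sum of these bounds over $n$ is $O(\epsilon)$. \fin

The rest of the proof of i) is deterministic. Let $P\in{\cal P}_i$. A pair of sites $y=(x,t)$, $y'=(x',t')$ is a {\it $P$-step} of {\it duration} $h:=t-t'>0$ and {\it accuracy} $\eta$ if $\dist(x-x',hP)\le\eta h$. Since $P$ is convex, consecutive $P$-steps of accuracy $\eta$ form again such a step. All our steps have accuracy $\eta\le\delta$, so $|y-y'|\le2rh$.

\begin{lemma}\label{escape}
There is $M>1$, depending only on $r$ and $\delta$, with the following property. If $|y-o|>M\rho$, then for some $P\in{\cal P}_i$ no $P$-step from $y$ ends in $B(o,\rho)$.
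\end{lemma}

{\bf Proof of Lemma~\ref{escape}}. Let $y-o=(x,t)$. If $t>0$, choose $P$ with $\dist(x/t,P)\ge2\delta$. Otherwise take any $P$. Suppose that a $P$-step of duration $h$ ends in $B(o,\rho)$. Then $|t-h|\le\rho$ and $M\rho<\rho+2rh$. For large $M$ this yields $t>(r+2)\rho/\delta$. But then
$$\dist(x,tP)\le\rho+\delta h+r\rho\le\delta t+(r+2)\rho<2\delta t,$$
contrary to the choice of $P$. \fin

Fix the site $z_0=(x_0,t_0)$ whose state is to be estimated. For $0\le i\le k$ let $X_i$ be the finite set of sites $(x,t)$ with $0\le t\le t_0$, $|x-x_0|\le r(t_0-t)$ and $s_t(x)>a_i$. Two sites are {\it adjacent} if their distance is at most $r$. Put $Y_i^0:=X_i$. For $n\ge1$ let $Y_i^n$ be the union of the connected components of $X_i$ of diameter at least $L_n$. Then $Y^n_{i+1}\subset Y^n_i$ and $Y^n_k=\emptyset$.

Put $\eta_n:=\delta/2+(\delta/4)\sum_{j=1}^nj^{-2}<\delta$, and consider the following statement.

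\medskip
$(H_n)$ {\it Let $i<k$, let $y\in Y^n_i$ be $n$-good, and let $B(y,\Lambda L_n)\cap Y^n_{i+1}=\emptyset$. Then for every $P\in{\cal P}_i$ there is a $P$-step from $y$ of accuracy $\eta_n$ and of duration in $[L_n,2L_n]$ which ends in the same component of $X_i$.}

\medskip
For a given $n$ define
$$R_i:=5r(i+1)L_{n+1},\qquad \rho_k:=8\Lambda L_n,\qquad \rho_i':=\rho_{i+1}+\Lambda L_n,\qquad \rho_i:=M\rho_i'\quad(i<k).$$
So $R_k=\Lambda L_{n+1}$. The ratios $\rho_i/L_n$ do not depend on $n$, $L_0$ or $Q$.

\begin{lemma}\label{gap}
Assume $(H_n)$. Let all $n$-bad sites of $B(z,R_k)$ lie in $B(o,\rho_k)$. If $Y_i^{n+1}\cap B(z,R_k)=\emptyset$, then $Y_i^n\cap B(z,R_i)\subset B(o,\rho_i)$.
\end{lemma}

{\bf Proof of Lemma~\ref{gap}}. We use descending induction on $i$, the case $i=k$ being trivial. The conclusion for $i+1$ shows that
\begin{equation}\label{free}
(H_n)\text{ applies to every site of }Y^n_i\cap B(z,R_{i+1}-\Lambda L_n)\setminus B(o,\rho_i').
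\end{equation}
Suppose that $y\in Y^n_i\cap B(z,R_i)$ lies outside $B(o,\rho_i)$. Take $P$ from Lemma~\ref{escape} for the cube $B(o,\rho'_i)$. Make $P$-steps from $y$ until their total duration reaches $L_{n+1}$. This is possible by (\ref{free}), because the sites visited avoid $B(o,\rho_i')$ and stay within $4rL_{n+1}$ of $y$. Hence $y\in Y_i^{n+1}$, a contradiction. \fin

\begin{lemma}\label{steps}
The statement $(H_n)$ holds for all $n\ge0$.
\end{lemma}

{\bf Proof of Lemma~\ref{steps}}. Let $n=0$ and $P=P^{a_i+1}_\tau$. The part of the backward light cone of $y$ lying in $B(y,\Lambda L_0)$ contains no errors and no states above $a_{i+1}$. Since $s_0=0$, all sites of $X_i$ have positive time. So we can apply (W2) $L_0$ times, starting at the level $a_i+1$. We get a chain of adjacent sites of $X_i$. By (\ref{split}) its ends form a $P$-step of accuracy $c/L_0\le\delta/2$.

Assume $(H_n)$, and let $z$ satisfy the premises of $(H_{n+1})$. Denote its component in $X_i$ by $\cal C$. Take $o$ from Lemma~\ref{sparse}~a). Lemma~\ref{gap}, applied to $i+1$, gives (\ref{free}). Make $P$-steps from $z$, and stop as soon as the time has decreased by at least $L_{n+1}$.

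The only obstacle is that we may start or arrive at a site $y_1\in B(o,\rho_i')$. In this case we make a detour. The set $\cal C$ is connected, and its diameter is at least $L_{n+1}>2\rho_i$. So it contains a site $y_2$ with $\rho_i<|y_2-o|\le\rho_i+r$. From $y_2$ make steps of the type provided by Lemma~\ref{escape} (possibly none), until reaching a site $y_3$ earlier in time than the whole cube $B(o,\rho_i')$. The detour stays within $C_1L_n$ of $y_1$, where $C_1$ is independent of $n$, $L_0$ and $Q$. From $y_3$ we resume the $P$-steps, and they cannot meet $B(o,\rho_i')$ again.

For large $Q$ all sites used lie in $B(z,5rL_{n+1})$, so (\ref{free}) was applicable throughout. The total duration $h$ lies in $[L_{n+1},2L_{n+1}]$. The total displacement in space is within $\eta_nh+(r+1)C_1L_n$ of $hP$. This is at most $\eta_{n+1}h$ once $Q\ge4(r+1)C_1/\delta$. \fin

Now we can finish the proof of i). Suppose that the event of Lemma~\ref{sparse}~b) holds for $z_0$. We claim that $Y_0^n\cap B(z_0,\Lambda L_n)=\emptyset$ for all $n$. This is true for large $n$ because $X_0$ is finite. To pass from $n+1$ to $n$, apply Lemma~\ref{gap} with $i=0$. There are no $n$-bad sites in $B(z_0,R_k)$, so we may take $o$ arbitrarily far away. Hence $Y^n_0$ misses $B(z_0,R_0)\supset B(z_0,\Lambda L_n)$. For $n=0$ the claim gives $s_{t_0}(x_0)=0$, which proves i).

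\medskip
We turn to ii) and iii), with $\epsilon$ fixed. For quiescent $a\le b$, say that $a$ {\it rises to} $b$ if, for the noisy process started from the constant $a$, the probability $\Pr(s_T(0)<b)$ decreases faster than any power of $T$.

\begin{lemma}\label{rise}
Let $a<a'\le b$ be quiescent, and let $a'$ rise to $b$. Then $a$ rises to $b$ in each of two cases:

a) the noise consists of independent bursts with $d+1<\alpha<d+2$, and $K^{a'}_{a,b}\neq\emptyset$;

b) the noise consists of independent errors, and $K^{a'}_{a,b}$ has an interior point.
\end{lemma}

{\bf Proof of Lemma~\ref{rise}}. Let $s_t$ be the process started from $a$. Then $s_t\ge a$ and $s_{t+n}\ge F^ns_t$.

Restart the process from the constant $a'$ at a time $t'$, using the same noise. Say that the {\it repair} of duration $T$ at $(x,t')$ succeeds if the restarted process is at least $b$ at $(x,t'+T)$. This event depends only on the noise. Its complement has a probability $\theta(T)$ which decreases faster than any power of $T$. If the repair succeeds and $s_{t'}\ge a'$ on $B(x,rT)$, then $s_{t'+T}(x)\ge b$ by monotonicity.

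a) Take $v\in K^{a'}_{a,b}$ and $Z$ as in Lemma~\ref{zonotope}, and fix $0<\beta<d+2-\alpha$. For large $t$ put
$$n:=\lfloor\sqrt t\rfloor,\qquad T:=\lceil n^\beta\rceil,\qquad J:=\lfloor n/(c+rT)\rfloor,$$
$$t_j:=t-j(n+T)>0,\qquad D_j:=-jnv+nZ+B(j(c+rT))\qquad(0\le j\le J).$$
If $j\ge1$ and $s_{t_j}\ge b$ on $D_j$, then $s_{t_j+n}\ge a'$ on $D_{j-1}+B(rT)$ by Lemma~\ref{zonotope}. Hence $s_{t_{j-1}}\ge b$ on $D_{j-1}$, provided that the repairs of duration $T$ at all sites of $D_{j-1}\times\{t_j+n\}$ succeed. These repairs, for all $j$ together, succeed except with probability $O(Jn^d\theta(T))$. Since $0\in D_0$, it then suffices that some $D_j\times\{t_j\}$ be covered by an occurring burst.

For a suitable constant $C$, this set is covered by every burst of size at least $Cn$ with center within $n/3$ of $(-jnv,t_j)$. These families of bursts are disjoint for different $j$. The sum of all their weights is $\Omega(Jn^{d+1-\alpha})=\Omega(n^{d+2-\alpha-\beta})$. Therefore
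$$\Pr(s_t(0)<b)\le\exp\big(-\Omega(n^{d+2-\alpha-\beta})\big)+O(n^{d+1}\theta(T)),$$
which decreases faster than any power of $t$.

b) Take $v$, $D$, $\kappa$ from Corollary~\ref{growth} with $q=a'$. Put $T_j:=\lceil\kappa n_j\rceil$ and $n_{j+1}:=n_j+T_j$, with $n_0$ large. The $j$-th {\it round} consists of $n_j$ steps followed by $O(n_j^d)$ repairs of duration $T_j$, so it lasts $n_{j+1}$ steps. If its repairs succeed, it turns the inequality $s\ge b$ on $y+n_jD$ into the same inequality on $y+n_jv+n_{j+1}D$. Choose $n_0$ so large that the failure probabilities $O(n_j^d\theta(T_j))$ sum to at most $1/2$.

For large $t$ take the largest $J$ with $t':=t-(n_1+\dots+n_J)\ge1$. Then $n_J=\Omega(t)$. A {\it trial} at $y$ succeeds if all sites of $y+n_0D$ are set to $m$ by the noise at time $t'$ and the following $J$ rounds succeed. For all $y$ in a certain cube of radius $n_J$, success implies $s_t(0)\ge b$.

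Split a trial at the first $j$ with $n_j\ge\sqrt t$. Its initial part succeeds with probability bounded below by a positive constant. It depends only on the noise within spatial distance $O(\sqrt t)$ of $y$. So our cube contains $\Theta(t^{d/2})$ points $y$ whose initial parts are independent. All of these parts fail with probability at most $\exp(-\Omega(t^{d/2}))$. The later rounds of these trials involve polynomially many repairs, each of duration at least $\kappa\sqrt t$. Hence the probability that one of those repairs fails also decreases faster than any power of $t$. \fin

It remains to deduce ii) and iii). Let $S$ be the set of quiescent states from which a chain of shrinking pairs leads up to $m$, including $m$ itself. For a quiescent $a$ let $a^*$ be the least element of $S$ with $a^*\ge a$. We show by descending induction that $a$ rises to $a^*$.

This is trivial for $a\in S$. Otherwise let $a'$ be the next quiescent state and $b:=a^*=(a')^*$. Then $a'$ rises to $b$ by the inductive hypothesis. Since $a\notin S$ and $b\in S$, the automaton is not $a,b$-shrinking. By Lemma~\ref{front} and Proposition~\ref{shrinking} we get $K^{a'}_{a,b}=K^{a+1}_{a,b}\ne\emptyset$. In case iii) this polytope has an interior point. So Lemma~\ref{rise} applies in both cases.

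If the stability condition fails, then $0^*>0$, and $0$ rises to $0^*$. Theorem~\ref{main} is proved. \fin

\begin{remark}\rm
For $m=1$ and for $d=1$, Theorem~\ref{main} combined with \cite{Toom} and \cite{GT} shows that stability already implies $\alpha$-stability for all $\alpha>d+1$. Thus in the cases understood before, the two notions coincide.
\end{remark}

For single-site errors and degenerate automata we have proved only the sufficiency of the stability condition, so this part of Question 2 is not decided here. We also have not determined whether the bound $d+2$ in Theorem~\ref{main}~ii) can be raised.

\begin{thebibliography}{99}

\bibitem{ABG} M.~Akian, A.~B\'ereau, S.~Gaubert, {\it The Nullstellensatz and Positivstellensatz for sparse tropical polynomial systems}, arXiv:2312.05859.

\bibitem{Blackwell} D.~Blackwell, {\it An analog of the minimax theorem for vector payoffs}, Pacific J. Math. 6 (1956), 1--8.

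\bibitem{BG} M.~Bramson, L.~Gray, {\it A useful renormalization argument}, in: Random Walks, Brownian Motion, and Interacting Particle Systems, Birkh\"auser, 1991.

\bibitem{EM} A.~Ehrenfeucht, J.~Mycielski, {\it Positional strategies for mean payoff games}, Internat. J. Game Theory 8 (1979), 109--113.

\bibitem{Gacs} P.~G\'acs, {\it Probabilistic cellular automata with Andrei Toom}, arXiv:2306.13226.

\bibitem{GT} P.~G\'acs, I.~T\"orm\"a, {\it Stable multi-level monotonic eroders}, Theory Comput. Syst. 66 (2022), 322--353.

\bibitem{Galperin} G.~Galperin, {\it One-dimensional automata networks with monotonic local interactions}, Problems Inform. Transmission 12 (1976).

\bibitem{Grigoriev} D.~Grigoriev, {\it On a tropical dual Nullstellensatz}, Adv. Appl. Math. 48 (2012), 457--464.

\bibitem{GP} D.~Grigoriev, V.~Podolskii, {\it Tropical effective primary and dual Nullstellens\"atze}, Discrete Comput. Geom. 59 (2018), 507--552.

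\bibitem{JLS} M.~Jurdzi\'nski, R.~Lazi\'c, S.~Schmitz, {\it Fixed-dimensional energy games are in pseudo-polynomial time}, Proc. ICALP 2015.

\bibitem{MT} M.~L.~de Menezes, A.~Toom, {\it A non-linear eroder in presence of one-sided noise}, Braz. J. Probab. Stat. 20 (2006).

\bibitem{SRT} L.~H.~de Santana, A.~D.~Ramos, A.~Toom, {\it Eroders on a plane with three states at a point. Part I: deterministic}, J. Stat. Phys. 159 (2015).

\bibitem{Toom} A.~Toom, {\it Stable and attractive trajectories in multicomponent systems}, in: Multicomponent Random Systems, Dekker, 1980, 549--575.

\end{thebibliography}
\end{document}
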